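\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}[1]{{\rm e}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vY}{{\bf Y}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vP}{{\bf P}}
\newcommand{\vE}{{\bf E}}
\newcommand{\vzero}{{\bf 0}}
\newcommand{\vmu}{{\boldsymbol\mu}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{.4cm}

\begin{center}
{\Large\bf A residue proof of the remarkable identity\\[1mm]
for the elliptic Calogero-Sutherland model}
\end{center}

\begin{abstract}
Langmann's solution algorithm for the elliptic Calogero-Sutherland
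(eCS) model rests on an identity for a finite temperature anyon
correlation function. We show that this identity says precisely that
the residues of the cube of one elliptic function add up to zero. The
proof takes a few lines and needs neither quantum fields nor an
addition formula. A contour shift gives the regularized identity in
the sense of distributions, coinciding points included, and we recover
the algorithm from it.
\end{abstract}

The models of Calogero and Sutherland \cite{C,Su} are basic examples
of integrable quantum systems with arbitrarily many particles. Their
elliptic version, the eCS model, has the Weierstrass function $\wp$ as
pair potential \cite{OP}. It is much harder to solve than its
trigonometric limit, because the ground state is no longer a product
of two-body factors.

Langmann \cite{L1} found a substitute for this product ground state:
an explicit function of two sets of coordinates on which the eCS
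Hamiltonians in the two sets act in the same way. This ``remarkable
identity'' leads to a recursive construction of eigenfunctions. He
obtained it, in a regularized form, from a second quantization of the
model in terms of anyons \cite{L1,L2}. He also gave direct proofs of
the unregularized form \cite{L3,L4,L5}, and the one in \cite{L5} is
the shortest we know. In these proofs the second derivatives are
sorted into two-body and three-body terms, the latter are reduced by
the Frobenius-Stickelberger formula
\begin{equation}
\label{FS}
[\zeta(a)+\zeta(b)+\zeta(c)]^2=\wp(a)+\wp(b)+\wp(c),\qquad a+b+c=0,
\end{equation}
and the resulting auxiliary two-body terms are summed and seen to
cancel. In this letter we replace all three steps by the computation
of one residue. Three-body terms never have to be written down, and
the only theorem on elliptic functions we use is that their residues
in a period parallelogram have sum zero \cite{WW}. Eq.~\eqref{FS}
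comes out as a by-product.

Several ingredients are borrowed. Treating the two sets of coordinates
as one set with charges $\pm1$ is the device used in \cite{L5}, which
builds on Sen's work \cite{Sen}. The shifted contours appear in
\cite{L3}, and our use of them to remove the regularization is the
standard argument for boundary values of analytic functions
\cite[Section~3.1]{Ho}. Closest in spirit are the proofs of kernel
identities for Ruijsenaars' difference operators by partial fractions
or Liouville's theorem \cite{KNS,AHL}; see \cite{R} for the original
identities and \cite{HR} for non-relativistic limits. We explain the
precise relation at the end. What we have not found in the literature
is the direct proof by Eq.~\eqref{key} below.

We begin with the definitions, which are those of \cite{L1}. Let
$N\geq1$, $\lambda>0$, $\beta>0$, $q=\ee{-\beta/2}$ and
$\gamma=2\lambda(\lambda-1)$. For $\eps\geq0$ put
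\begin{equation}
\label{b}
b_\eps(r)=\ee{-\ii r/2}(1-\ee{\ii r-\eps})\prod_{\nu=1}^\infty
(1-q^{2\nu}\ee{\ii r-\eps})(1-q^{2\nu}\ee{-\ii r-\eps}).
\end{equation}
The regularized eCS Hamiltonian is
\begin{equation}
\label{H}
H_N^\eps(\vx)=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
+\gamma\sum_{j<k}V_\eps(x_j-x_k),\qquad V_\eps=-(\log b_\eps)'' .
\end{equation}
We write $H_N=H_N^0$ and $V=V_0$. The function $b_0(r)$ is a multiple
of $\vartheta_1(r/2)$, and $V-\wp$ is constant, the period lattice
being $\Lambda=2\pi\Z+\ii\beta\Z$. The anyon correlation function of
\cite{L1} is the product
\begin{equation}
\label{F}
F^{\eps,\eps'}(\vx;\vy)=
\frac{\prod_{j<k}b_{2\eps}(x_k-x_j)^\lambda\,
b_{2\eps'}(y_j-y_k)^\lambda}
{\prod_{j,k}b_{\eps+\eps'}(x_j-y_k)^\lambda}\,,
\end{equation}
which we take as its definition. The powers are fixed by $\log
b_\eps(r)=-\ii r/2-C_\eps(r)$, where $-C_\eps$ is the sum of the
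principal logarithms of the bracketed factors in Eq.~\eqref{b}. Thus
$C_\eps(r)$ is analytic in $(\eps,r)$ for $\eps\geq0$ and $0\leq{\rm
Im}\,r<\beta$, except at the points $\eps=0$, $r\in2\pi\Z$. Expanding
the logarithms gives, for $0<{\rm Im}\,r<\beta$,
\begin{equation}
\label{C}
C_\eps(r)=\sum_{\nu=1}^\infty\frac{\ee{-\nu\eps}}{\nu}
\left(c_\nu^2\ee{\ii\nu r}+s_\nu^2\ee{-\ii\nu r}\right),\qquad
s_\nu^2=\frac{q^{2\nu}}{1-q^{2\nu}},\quad c_\nu^2=1+s_\nu^2 .
\end{equation}
Note that $V_\eps=C_\eps''$, and that
$\overline{V_\eps(r)}=V_\eps(-r)$ for real $r$. The complex conjugate
operator $\overline{H_N^\eps}$ is therefore given by Eq.~\eqref{H}
with $V_\eps(x_k-x_j)$ in place of $V_\eps(x_j-x_k)$, and we use this
expression also for complex $\vx$.

The remarkable identity is the assertion that
\begin{equation}
\label{D}
D^{\eps,\eps'}(\vx;\vy)=
\left[\,\overline{H_N^{2\eps}}(\vx)-H_N^{2\eps'}(\vy)\right]
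F^{\eps,\eps'}(\vx;\vy)
\end{equation}
vanishes when the regularization is removed. The mode of convergence
is not specified in \cite{L1}. We prove the identity in each of the
following senses, the last of which is the one the algorithm uses.

\medskip
\noindent{\bf Theorem.} {\em
{\rm(i)} $D^{0,0}=0$, i.e., $H_N(\vx)F^{0,0}=H_N(\vy)F^{0,0}$, for all
complex $(\vx,\vy)$ whose $2N$ coordinates are distinct modulo
$\Lambda$, and for any branch of the powers.

\noindent{\rm(ii)} As $\eps,\eps'\downarrow0$ independently,
$D^{\eps,\eps'}$ tends to zero
\begin{itemize}
\item[\rm(a)] locally uniformly in real $(\vx,\vy)$ whose coordinates
are distinct modulo $2\pi$;
\item[\rm(b)] as a distribution on all of $\R^{2N}$;
\item[\rm(c)] as a distribution in $\vy\in\R^N$, locally uniformly in
real $\vx$ whose coordinates are distinct modulo $2\pi$.
\end{itemize}}

For the proof we list all coordinates in one row,
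$$
(X_1,\ldots,X_{2N})=(x_N,\ldots,x_1,y_1,\ldots,y_N),
$$
and set $(m_J,\eps_J)=(1,\eps)$ for $J\leq N$ and
$(m_J,\eps_J)=(-1,\eps')$ for $J>N$. With $X_{JK}=X_J-X_K$ and
$\partial_J=\partial/\partial X_J$, Eqs.~\eqref{F} and \eqref{D} read
\begin{align}
\label{FX}
F^{\eps,\eps'}&=\prod_{J<K}b_{\eps_J+\eps_K}(X_{JK})^{\lambda m_Jm_K},\\
\label{DX}
D^{\eps,\eps'}&=\Bigl[-\sum_Jm_J\partial_J^2+\lambda(\lambda-1)
\sum_{J<K}(m_J+m_K)V_{\eps_J+\eps_K}(X_{JK})\Bigr]F^{\eps,\eps'} .
\end{align}

{\em We first prove {\rm(i)}.} By Eq.~\eqref{b}, $b_0$ is odd, its
zeros are simple and form the lattice $\Lambda$, and
$b_0(r+2\pi)=-b_0(r)$, $b_0(r+\ii\beta)=-q^{-1}\ee{-\ii r}b_0(r)$.
Hence $\varphi=b_0'/b_0$ is odd, has poles only on $\Lambda$, and
satisfies
$$
\varphi(r+2\pi)=\varphi(r),\qquad
\varphi(r+\ii\beta)=\varphi(r)-\ii,\qquad
\varphi(r)=\frac1r-\kappa r+O(r^3)
$$
for some constant $\kappa$. Since $\sum_Jm_J=0$, the function
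$$
\rho(w)=\sum_Jm_J\,\varphi(w-X_J)
$$
is elliptic. Its expansion at the pole $X_J$ is
\begin{equation}
\label{laurent}
\rho(X_J+u)=\frac{m_J}{u}+A_J+(B_J-\kappa m_J)\,u+O(u^2),
\end{equation}
where
$$
A_J=\sum_{K\neq J}m_K\varphi(X_{JK}),\qquad
B_J=\partial_JA_J=-\sum_{K\neq J}m_KV(X_{JK}).
$$
As $m_J^2=1$, the residue of $\rho^3$ at $X_J$ is
$3(m_JA_J^2+B_J-\kappa m_J)$.

The same quantities occur in Eq.~\eqref{DX}. For $F=F^{0,0}$ we have
$\partial_JF=\lambda m_JA_JF$, and so
$m_J\partial_J^2F=(\lambda^2m_JA_J^2+\lambda B_J)F$. The potential in
Eq.~\eqref{DX} is $-\lambda(\lambda-1)\sum_JB_J$, because $V$ is
even. Using $\sum_Jm_J=0$ once more to drop $\kappa$, we get
\begin{equation}
\label{key}
D^{0,0}=-\lambda^2F\sum_J\left(m_JA_J^2+B_J\right)
=-\frac{\lambda^2}{3}\,F\sum_J\Res_{w=X_J}\rho(w)^3=0,
\end{equation}
since $\rho^3$ is elliptic. This proves (i).

{\em We next prove {\rm(ii)}.} Part (a) follows from (i) by
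continuity. Parts (b) and (c) are treated together. Let
$\vY=(Y_1,\ldots,Y_M)$ be the variables to be smeared, that is,
$\vY=(X_1,\ldots,X_{2N})$ in (b) and $\vy$ in (c). In (c) we keep
$\vx$ in a compact set on which its coordinates are distinct modulo
$2\pi$, and all bounds and limits below are uniform on this set. Let
$0<\eps,\eps'\leq1$.

By Eqs.~\eqref{FX} and \eqref{DX},
$D^{\eps,\eps'}=\ee{-\ii\vp\cdot\vY}G^{\eps,\eps'}$ with a fixed real
vector $\vp$ and a function $G^{\eps,\eps'}$ which is $2\pi$-periodic
in each $Y_a$. Apart from a phase depending on $\vx$ in case (c),
$G^{\eps,\eps'}$ is a fixed polynomial in $\ee{\pm\lambda C}$, $C'$
and $C''$, where $C=C_{\eps_J+\eps_K}$ is evaluated at $X_{JK}$ {\em
with $J<K$}. Because of this ordering we can move to the contours
$$
\Gamma_t:\quad Y_a\in[-\pi,\pi]-\ii at\quad(a=1,\ldots,M),\qquad
0<t\leq t_0=\frac{\beta}{4N}.
$$
On $\Gamma_t$ every such $X_{JK}$ that involves $\vY$ has its
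imaginary part in $[t,\beta/2]$. In that strip Eq.~\eqref{C} gives
$|C|\leq\log(1/t)+{\rm const}$ and $|C'|+|C''|\leq{\rm
const}\cdot t^{-2}$. The other $X_{JK}$, present only in (c), are real
and stay away from $2\pi\Z$. Therefore $|G^{\eps,\eps'}|\leq{\rm
const}\cdot t^{-s}$ on $\Gamma_t$, with $s$ and the constant
independent of $t,\eps,\eps'$. By periodicity and Cauchy's theorem the
Fourier coefficients of $G^{\eps,\eps'}$ are
$$
g^{\eps,\eps'}(\vn)=\int_{\Gamma_t}\frac{\dd^M\vY}{(2\pi)^M}\,
\ee{\ii\vn\cdot\vY}G^{\eps,\eps'},\qquad\vn\in\Z^M,
$$
for every $t\in(0,t_0]$. The choice $t=t_0$ shows that
$g^{\eps,\eps'}(\vn)\to0$, because on this contour $G^{\eps,\eps'}$
converges uniformly to $G^{0,0}$, which is zero by (i). The choice
$t=t_0/(1+|\vn|)$ shows that $|g^{\eps,\eps'}(\vn)|\leq{\rm
const}\cdot(1+|\vn|)^s$. For a test function $f$,
$$
\int_{\R^M}\dd^M\vY\,f\,D^{\eps,\eps'}
=\sum_{\vn}g^{\eps,\eps'}(\vn)
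\int_{\R^M}\dd^M\vY\,f\,\ee{-\ii(\vn+\vp)\cdot\vY}.
$$
The integrals on the right decay faster than any power of $|\vn|$, so
the sum tends to zero by dominated convergence. The theorem is
proved.\hfill$\square$

\medskip
For completeness we derive the solution algorithm, following
\cite{L1,L3}. From now on $\vY=\vy$, and the $x_j$ are real and
distinct modulo $2\pi$. Collecting the factors $\ee{-\ii r/2}$ in
Eq.~\eqref{F} gives $p_j=\lambda(N-j+\frac12)$. For $\vn\in\Z^N$ put
$\vP=\vn+\vp$ and $\cE_0(\vn)=\sum_jP_j^2$. The same contour shift as
above shows that the following limit exists,
$$
\hat F(\vx;\vn)=\lim_{\eps,\eps'\downarrow0}
\int_{[-\pi,\pi]^N}\frac{\dd^N\vy}{(2\pi)^N}\,
\ee{\ii\vP\cdot\vy}F^{\eps,\eps'}
=\int_{\Gamma_{t_0}}\frac{\dd^N\vy}{(2\pi)^N}\,
\ee{\ii\vP\cdot\vy}F^{0,0}.
$$
The last integrand is analytic and periodic in $\vy$. We apply
$H_N(\vx)$, replace it by $H_N(\vy)$ using (i), integrate by parts,
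and insert the series for $V=C_0''$, which converges uniformly on the
contour. This gives
\begin{multline}
\label{HF}
H_N\hat F(\vx;\vn)=\cE_0(\vn)\hat F(\vx;\vn)\\
-\gamma\sum_{j<k}\sum_{\nu=1}^\infty\nu
\left[c_\nu^2\hat F(\vx;\vn+\nu\vE_{jk})
+s_\nu^2\hat F(\vx;\vn-\nu\vE_{jk})\right],
\end{multline}
where $(\vE_{jk})_l=\delta_{jl}-\delta_{kl}$. If the contour is held
fixed, all terms are analytic in $q^2$ near zero and the sum converges
uniformly there. So Eq.~\eqref{HF} also holds at $q=0$, and order by
order in $q^2$.

Let $\xi_j=\ee{\ii y_j}$, and define coefficients $W_\ell(\vmu)$,
$\vmu\in\Z^N$, by
$$
\sum_{j<k}\sum_{\nu=1}^\infty\nu
\left[c_\nu^2(\xi_j/\xi_k)^\nu+s_\nu^2(\xi_k/\xi_j)^\nu\right]
=\sum_{\ell,\vmu}W_\ell(\vmu)\,q^{2\ell}\xi^{\vmu}.
$$
This is a power series without constant term in the monomials $q^2$,
$\xi_j/\xi_k$ and $q^2\xi_k/\xi_j$, $j<k$. Let $S$ be the set of
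exponents $(\ell,\vmu)$ of all products of these monomials, the empty
product included. Call $h(\ell,\vmu)=N\ell-\sum_kk\mu_k$ the {\em
height} of $q^{2\ell}\xi^{\vmu}$. Each generating monomial has
positive height, so $S$ has finitely many elements of each height. By
Eq.~\eqref{HF}, the formal series
\begin{equation}
\label{psi}
\psi=\sum_{(\ell,\vmu)\in S}\alpha_\ell(\vmu)\,q^{2\ell}
\hat F(\vx;\vn+\vmu),\qquad
\cE=\cE_0(\vn)+\sum_{\ell\geq1}\cE_\ell\,q^{2\ell}
\end{equation}
solve $H_N\psi=\cE\psi$ provided that
\begin{multline}
\label{rec}
[\cE_0(\vn+\vmu)-\cE_0(\vn)]\,\alpha_\ell(\vmu)\\
=\sum_{\ell'=1}^\ell\cE_{\ell'}\alpha_{\ell-\ell'}(\vmu)
+\gamma\sum_{\ell',\vmu'}W_{\ell'}(\vmu')\,
\alpha_{\ell-\ell'}(\vmu-\vmu'),
\end{multline}
with $\alpha=0$ outside $S$. This is the recursion of \cite{L1}, with
the terms labelled by $\vmu\in\Z^N$. Normalize by
$\alpha_\ell(\vzero)=\delta_{\ell,0}$, and suppose that there is no
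resonance, i.e., that $\cE_0(\vn+\vmu)\neq\cE_0(\vn)$ for all
$\vmu\neq\vzero$ with $\sum_k\mu_k=0$. Then Eq.~\eqref{rec} has a
unique solution, by induction on the height: it determines
$\alpha_\ell(\vmu)$ if $\vmu\neq\vzero$, and $\cE_\ell$ if
$\vmu=\vzero$ and $\ell>0$, from quantities of smaller height.

It remains to see that the sums just used are finite at each order in
$q^2$. With $z_j=\ee{\ii x_j}$ and
$\Theta(u)=(1-u)\prod_{\nu\geq1}(1-q^{2\nu}u)(1-q^{2\nu}/u)$ we have
$$
\hat F(\vx;\vn)=\cP(\vx;\vn)\,\Psi_0(\vx),\qquad
\Psi_0(\vx)=\ee{\ii N\lambda\sum_jx_j/2}
\prod_{j<k}b_0(x_k-x_j)^\lambda,
$$
where $\cP(\vx;\vn)$ is the coefficient of $\xi^{-\vn}$ in
$$
\cK=\prod_{j<k}\Theta(\xi_j/\xi_k)^\lambda
\prod_{j,k}\Theta(z_j/\xi_k)^{-\lambda}.
$$
Now $\cK$ is a power series in the monomials listed before together
with $z_j/\xi_k$ and $q^2\xi_k/z_j$. If the $z_j$ are given height
zero, all these monomials have non-negative height, and those not
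containing $q$ have positive height. The coefficient of $q^{2\ell'}$
in $\cP(\vx;\vn+\vmu)$ is therefore a finite sum, hence a symmetric
Laurent polynomial in the $z_j$. It vanishes unless
$h(\ell',-\vn-\vmu)\geq0$, which is the same as
$$
h(\ell,\vmu)\leq N(\ell+\ell')+\sum_kkn_k .
$$
Thus only finitely many $(\ell,\vmu)\in S$ contribute to each order in
$q^2$. This justifies the passage from Eq.~\eqref{rec} to
$H_N\psi=\cE\psi$, and it shows that $\psi=\Psi_0\sum_\ell
J_{\vn}^\ell\,q^{2\ell}$ with symmetric Laurent polynomials
$J_{\vn}^\ell$. For partitions $\vn$, these series are the elliptic
generalization of the Jack polynomials proposed in \cite{L1} (the case
$q=0$ is treated in \cite{CL}). Their convergence and the general
analysis of resonances were left open in \cite{L1}, and we make no
claim about either; see \cite{L3} for later results. The theorem and
Eq.~\eqref{HF} hold whether or not there are resonances.

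We end with two remarks. First, the residue computation works for any
number of points and any non-zero complex charges with $\sum_Jm_J=0$.
Eq.~\eqref{laurent} then gives
\begin{equation}
\label{sumrule}
\sum_J\left(m_JA_J^2+m_J^2B_J\right)=\kappa\sum_Jm_J^3 .
\end{equation}
For three points this is Eq.~\eqref{FS} multiplied by $-m_1m_2m_3$,
since $\zeta(r)=\varphi(r)+\kappa r$ and $\wp=V-\kappa$. In general,
$\Phi=\prod_{J<K}b_0(X_{JK})^{\lambda m_Jm_K}$ satisfies
$m_J^{-1}\partial_J^2\Phi=(\lambda^2m_JA_J^2+\lambda B_J)\Phi$, and
Eq.~\eqref{sumrule} becomes
$$
\Bigl[-\sum_J\frac{\partial_J^2}{m_J}
+\lambda\sum_{J<K}(m_J+m_K)(\lambda m_Jm_K-1)V(X_{JK})\Bigr]\Phi
=-\lambda^2\kappa\sum_Jm_J^3\;\Phi .
$$
This is the source identity of \cite{L5} in all cases where the latter
contains no $\beta$-derivative.

Second, we relate our argument to the one for difference operators.
The key identity in \cite[Lemma~3.1]{KNS} is
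$$
\sum_Jb_0(\delta m_J)\prod_{K\neq J}
\frac{b_0(X_{JK}+\delta m_K)}{b_0(X_{JK})}=0\qquad
\mbox{if }\sum_Jm_J=0,
$$
and it expresses the vanishing of the residue sum of
$\prod_Jb_0(w-X_J+\delta m_J)/b_0(w-X_J)$. Eq.~\eqref{sumrule} is, up
to a constant factor, its coefficient of $\delta^3$. Working with
$\rho^3$ gives this coefficient at once, without the deformation and
the expansion to third order.

\begin{thebibliography}{99}

\bibitem{C} F. Calogero, J. Math. Phys. {\bf 12} (1971) 419.

\bibitem{Su} B. Sutherland, Phys. Rev. A {\bf 4} (1971) 2019;
{\bf 5} (1972) 1372.

\bibitem{OP} M. A. Olshanetsky and A. M. Perelomov, {\em Quantum
integrable systems related to Lie algebras}, Phys. Rep. {\bf 94}
(1983) 313.

\bibitem{L1} E. Langmann, {\em Anyons and the elliptic
Calogero-Sutherland model}, arXiv:math-ph/0007036.

\bibitem{L2} E. Langmann, {\em Second quantization of the elliptic
Calogero-Sutherland model}, arXiv:math-ph/0102005.

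\bibitem{L3} E. Langmann, {\em Explicit solution of the (quantum)
elliptic Calogero-Sutherland model}, arXiv:math-ph/0401029.

\bibitem{L4} E. Langmann, {\em Remarkable identities related to the
(quantum) elliptic Calogero-Sutherland model}, arXiv:math-ph/0406061.

\bibitem{L5} E. Langmann, {\em Source identity and kernel functions
for elliptic Calogero-Sutherland type systems}, arXiv:1003.0857.

\bibitem{WW} E. T. Whittaker and G. N. Watson, {\em A Course of Modern
Analysis}, 4th ed., Cambridge University Press (1927), Chapter~XX.

\bibitem{Sen} D. Sen, {\em A multispecies Calogero-Sutherland model},
Nucl. Phys. B {\bf 479} (1996) 554.

\bibitem{Ho} L. H\"ormander, {\em The Analysis of Linear Partial
Differential Operators I}, Springer (1983).

\bibitem{KNS} Y. Komori, M. Noumi and J. Shiraishi, {\em Kernel
functions for difference operators of Ruijsenaars type and their
applications}, SIGMA {\bf 5} (2009) 054, arXiv:0812.0279.

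\bibitem{AHL} F. Atai, M. Halln\"as and E. Langmann, {\em Source
identities and kernel functions for deformed (quantum) Ruijsenaars
models}, arXiv:1311.4433.

\bibitem{R} S. N. M. Ruijsenaars, {\em Zero-eigenvalue eigenfunctions
for differences of elliptic relativistic Calogero-Moser Hamiltonians},
Theor. Math. Phys. {\bf 146} (2006) 25.

\bibitem{HR} M. Halln\"as and S. Ruijsenaars, {\em Kernel functions
and B\"acklund transformations for relativistic Calogero-Moser and
Toda systems}, arXiv:1206.3786.

\bibitem{CL} A. L. Carey and E. Langmann, {\em Loop groups, anyons and
the Calogero-Sutherland model}, arXiv:math-ph/9805010.

\end{thebibliography}

\end{document}
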